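# Superpolynomial lifetime of the square wave oscillation of a soliton in a double-well trapped BEC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Jia observed numerically that a localized condensate crossing the barrier of a double-well trap produces a square-wave population imbalance, with a period set by the trap width. We prove this for the Gross–Pitaevskii equation at large oscillation amplitude $v$, and we show that its lifetime depends decisively on the interaction. In the ideal gas the square wave collapses at times of order $v^4$, with an explicit envelope. For almost every barrier height and almost every interaction strength, repulsive or attractive, it survives up to time $v^N$ for every $N$. Throughout this time the condensate keeps its shape to $O(1/v)$ in $L^2$ and its amplitude to $O(1)$. Neither the barrier nor the interaction has to be weak, and the required nonresonance of the Bogoliubov spectrum is proved.

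## 1 Introduction

Bright and dark solitons are routinely produced in Bose–Einstein condensates (BEC), where they move much like particles [1]. In a double well, small transfers of atoms are described by the two-mode Josephson model [2]. A soliton that crosses the barrier as a whole lies outside that model. Ma and Jia [3] simulated this situation and found a square-wave population imbalance. Its period followed the trap width and hardly depended on the interaction or the barrier height. They attributed its robustness to the soliton. Their evidence is numerical and leaves open how long the pattern lasts.

Without a barrier, the centre of mass oscillates forever by Kohn's theorem [4]. Damping by a defect has been studied in theory [5] and in experiment [6]. Simulations show that interactions can inhibit dephasing in anharmonic traps [7]. Rigorous results cover a single fast passage through an impurity [8], and motion in a slowly varying trap for a fixed power of the small parameter [9]. Arbitrary polynomial times have been reached for small solutions of the nonlinear harmonic oscillator with an added generic linear term [10]. The closest result is that of Bambusi and Maspero [11], who reach such times for a three-dimensional soliton in a weak potential. They assume that the soliton has no internal modes, and they use the dispersion of radiation. In a trap there are infinitely many internal modes and nothing disperses.

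Here we determine the lifetime in the ideal gas (Theorem 1) and prove that, for almost all parameters, the interacting soliton outlives every power of its amplitude (Theorem 2). The proof constructs two almost conserved quantities by filtering the orbit of the period map. Obtaining invariants from the orbit of a homogeneous extension is an idea of Skeel and Hardy [12]. Our construction is also related to Kruskal's adiabatic invariants [13] and to modulated Fourier expansions [14]. For the Bogoliubov spectrum we use a trapped version of the conjugation identity of Chang, Gustafson, Nakanishi and Tsai [15].

## 2 Model

The dimensionless potential of [3] is $\frac12(x/s)^2+he^{-(x/D)^2}$. Measuring length in units of $\sqrt s$ and time in units of $s$ replaces $(s,h,D,\beta)$ by $(1,sh,D/\sqrt s,\beta\sqrt s)$. The Gross–Pitaevskii equation (GPE) becomes

$$i\psi_t=(H_0+W+\beta|\psi|^2)\psi,\qquad H_0=\tfrac12(-\partial_x^2+x^2),\qquad \|\psi\|=1, \tag{1}$$

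where $\|\cdot\|$ is the $L^2$ norm. We allow any barrier $W=hW_1$ with $h>0$, $W_1$ real and measurable, $|W_1|\le Ce^{-|x|/C}$, and $\overline W:=\int W>0$. The population imbalance is

$$z(t)=\int_{x<0}|\psi|^2-\int_{x>0}|\psi|^2 .$$

Put $U(t)=e^{-itH_0}$ and $\mathcal E(f)=\langle f,H_0f\rangle+\frac\beta2\int|f|^4$. For $\alpha=\alpha_1+i\alpha_2$ define

$$T_\alpha f(x)=e^{i\alpha_2(x-\alpha_1/2)}f(x-\alpha_1).$$

Then $U(t)T_\alpha=T_{e^{-it}\alpha}U(t)$, and $T_\alpha$ commutes with the nonlinearity. This is Kohn's theorem.

It already explains the period. Take the Gaussian barrier and write $\psi=T_{e^{-it}\alpha}\chi$ with $\alpha=-ve^{-i\vartheta_0}$, where $\chi(0)$ is any fixed profile of finite energy, such as the one in [3]. Then $\chi$ solves (1) with a moving barrier, so

$$|d\mathcal E(\chi)/dt|\le\|W'\|_\infty\|\chi_x\|\le C(\mathcal E(\chi)+C)^{1/2}.$$

Hence $\|x\chi\|\le C(1+|t|)$, and Chebyshev's inequality gives

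$$|z(t)-\operatorname{sgn}\cos(t+\vartheta_0)|\le \frac{C(1+|t|)^2}{v^2\cos^2(t+\vartheta_0)}. \tag{2}$$

So a square wave is present for $t\ll v$ for every profile and every $\beta$, with period $2\pi s$ in the original units. To go further we need a compactness property.

**Lemma 1.** *Let $q\in L^2\cap L^\infty$ be real.*

*(a) If $f_j\rightharpoonup0$ in $L^2$, then $\int_0^{2\pi}\|qU(t)f_j\|\,dt\to0$.*

*(b) If $\|u_j\|=1$, $\|(H_0-E_j)u_j\|\le C$ and $E_j\to\infty$, then $\|qu_j\|\to0$.*

*Proof.* Let $Bf=qU(\cdot)f\in L^2([0,2\pi]\times\mathbb R)$. The kernel $qU(t-t')q$ of $BB^*$ is uniformly bounded. By Mehler's formula its Hilbert–Schmidt norm is $\|q\|^2|2\pi\sin(t-t')|^{-1/2}$. Deleting the set $|\sin(t-t')|<\epsilon$ changes $BB^*$ by $O(\epsilon)$ and leaves a Hilbert–Schmidt operator. Thus $B$ is compact, which gives (a).

In (b) we have $u_j\rightharpoonup0$ and $\|qu_j\|\le\|qU(t)u_j\|+Ct$. Average over $0<t<\epsilon$ and use (a). ∎

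Let $E_n=n+\frac12+\lambda_n$ and $e_n$ be the eigenvalues and eigenfunctions of $H_0+W$, and let $h_n$ be the Hermite functions. Each $E_n$ is simple, hence analytic in $h$. By (b), $\operatorname{dist}(E_n,\mathbb Z+\frac12)\to0$ uniformly for bounded $h$. Continuity from $h=0$ then gives $\lambda_n\to0$. By (a) and Duhamel's formula,

$$G_1(t):=U(-t)e^{-it(H_0+W)}=I+\text{compact},\qquad 0\le t\le2\pi. \tag{3}$$

We first treat the ideal gas, as the case for comparison.

**Theorem 1.** *Let $\beta=0$, $W=he^{-(x/D)^2}$ and $\psi(0)=T_{-v}h_0$. Put*

$$\varpi=1-\frac{\overline W}{\pi v^3},\qquad \gamma=\frac{3\overline W\,t}{\sqrt2\,\pi v^4}.$$

*As $v\to\infty$, uniformly for $t/v^4$ in compact subsets of $(0,\infty)$,*

$$z(t)=\frac4\pi\sum_{j\ge0}\frac{(-1)^j}{2j+1}\,e^{-(2j+1)^2\gamma^2/2}\cos\big((2j+1)\varpi t\big)+o(1). \tag{4}$$

*If $t=o(v^4)$ and $\cos\varpi t$ stays away from $0$, then $z(t)=\operatorname{sgn}\cos\varpi t+o(1)$.*

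*Proof. Step 1: eigenvalues.* Expansions of this kind are known for compactly supported $W$ [16]. We derive the one we need. Let $\kappa=\sqrt{2E_n}$ and $L=\log n$. Cutting $W$ off smoothly and evenly to $[-L,L]$ changes $E_n$ by $O(\kappa^{-\infty})$. The eigenvalue equation is $u''+(\kappa^2-P)u=0$ with $P=x^2+2W$. Set

$$\theta_W=\kappa-\frac P{2\kappa}+\frac{P''-P^2}{8\kappa^3}.$$

On $[0,L]$ the functions $\theta_W^{-1/2}\cos(\int_0^x\theta_W-\chi)$, with $\chi$ constant, solve the equation with a potential error $O(\kappa^{-4}L^C)$. By variation of constants they approximate true solutions, in the variables $(u,u'/\kappa)$, with relative error $O(\kappa^{-5}L^C)$. Parity gives $\chi=\pi n/2$ for $e_n$.

For $x\ge L$, $e_n$ is a multiple of the decaying Weber solution $u_0$ of the equation with $W=0$. This solution satisfies

$$\frac{u_0'(0)}{u_0(0)}=2\,\frac{\Gamma(\frac34+\frac{E_n}2)}{\Gamma(\frac14+\frac{E_n}2)}\tan\frac{\pi(n+\lambda_n)}2 .$$

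By Stirling's formula the prefactor is $\kappa(1+O(\kappa^{-4}))$, and so is $\theta_0(0)$. Hence the phase of $u_0$ is $\chi\equiv\frac{\pi n}2+\frac{\pi}2\lambda_n(1+O(\kappa^{-4}))$ modulo $\pi$. Matching at $x=L$ gives

$$\frac\pi2\lambda_n\big(1+O(\kappa^{-4})\big)=\int_0^L(\theta_0-\theta_W)+O(\kappa^{-5}L^C)=\frac{\overline W}{2\kappa}+\frac c{\kappa^3}+O(\kappa^{-5}L^C).$$

Since $\kappa^2=2n+1+2\lambda_n$, there are constants $c_3,c_4$ with

$$\lambda_n=\frac{\overline W}{\pi\sqrt{2n}}+c_3n^{-3/2}+c_4n^{-2}+O(n^{-9/4}). \tag{5}$$

*Step 2: eigenfunctions.* Let $\tilde H=\sum(n+\frac12)|e_n\rangle\langle e_n|$. By (3) and $\lambda_n\to0$, the operator $e^{it\tilde H}U(t)-I$ is compact. So is its average over $[0,2\pi]$, which equals $\sum\langle e_n,h_n\rangle|e_n\rangle\langle h_n|-I$. With a suitable choice of signs, $\sum|e_n\rangle\langle h_n|-I$ is therefore compact.

Write $\psi(0)=\sum c_nh_n$ and $\tilde\psi(t)=\sum c_ne^{-itE_n}h_n$. As $v\to\infty$, $\tilde\psi(t)\rightharpoonup0$ uniformly in $t$. Hence $\sup_t\|\psi(t)-\tilde\psi(t)\|\to0$.

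*Step 3: moments.* For $a=(x+\partial_x)/\sqrt2$,

$$\langle a^l\tilde\psi,a^j\tilde\psi\rangle=(-v/\sqrt2)^{l+j}\sum_n|c_n|^2e^{-it(E_{n+j}-E_{n+l})}.$$

The weights $|c_n|^2$ are Poisson with mean $\bar n=v^2/2$. For $|n-\bar n|\le v^{1.1}$, (5) gives

$$E_{n+j}-E_{n+l}=(j-l)\Big[\varpi+\frac{3\overline W}{\pi v^5}(n-\bar n)\Big]+o(v^{-4}).$$

Apply the central limit theorem and normal order the powers of $x$. For $t=O(v^4)$, every moment of $x/v$ in the state $\tilde\psi$ then agrees up to $o(1)$ with that of $-\cos(\varpi t+\gamma G)$, where $G$ is standard normal. Subsequential limits of this law are bounded, hence determined by their moments. In both regimes of the theorem they have no atom at $0$. Thus $z=\mathbb E\operatorname{sgn}\cos(\varpi t+\gamma G)+o(1)$, which gives both statements. ∎

We now turn to the interacting condensate. By the *soliton* we mean the positive normalized minimizer $\varphi$ of $\mathcal E$, which moves rigidly when $W=0$. For $\beta<0$ it is the trapped bright soliton. It solves $(H_0+\beta\rho)\varphi=\mu\varphi$ with $\rho=\varphi^2$. Define

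$$L_-=H_0-\mu+\beta\rho,\qquad L_+=L_-+2\beta\rho .$$

Let $\mathsf L_\pm$ be their compressions to $\varphi^\perp$. The Bogoliubov frequencies are the eigenvalues of $\Omega=(\mathsf L_-^{1/2}\mathsf L_+\mathsf L_-^{1/2})^{1/2}$.

**Lemma 2.** *For every real $\beta$ the soliton is unique, even and analytic in $\beta$, and $\mathsf L_\pm>0$. The frequencies are $\omega_1=1$ and $\omega_n>1$ for $n\ge2$. They can be labelled so that $\nu_n=\omega_n-n$ and $\nu_\infty=\frac12-\mu$ satisfy:*

*(i) each is analytic in $\beta\in\mathbb R$ and vanishes at $\beta=0$;*

*(ii) $\nu_n\to\nu_\infty$ as $n\to\infty$;*

*(iii) as $\beta\to-\infty$, $\nu_\infty\to\infty$ and $\nu_n-\nu_\infty$ stays bounded for each $n\ge2$.*

*Proof. Factorization.* Let $\varphi$ be any positive, even, normalized solution, and put $\zeta=-\varphi'/\varphi$. Standard ODE asymptotics show that $\varphi$ is a Schwartz function and that $\zeta=x+O(1/x)$ at infinity. The equation reads $\zeta'=\zeta^2-x^2-2\beta\rho+2\mu$.

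Hence $p:=\zeta'+\beta\rho$ obeys $p'=2\zeta p-2x$, and

$$p(x)=\frac2{\rho(x)}\int_{|x|}^\infty x'\rho(x')\,dx'>0,\qquad p(\pm\infty)=1 .$$

If $\beta\le0$, then $p\le1$. Indeed, at a maximum of $p$ we have $0\ge p''=2(\zeta'p-1)\ge2(p^2-1)$.

Put $S=(\partial_x+\zeta)/\sqrt2$, so that $L_-=S^*S$, and define

$$M_-=SS^*=L_-+\zeta'=H_0-\mu+p,\qquad M_+=M_-+2p .$$

Both are strictly positive, because $1/\varphi\notin L^2$. Direct computation gives, for a function $q$,

$$L_-q+qL_-=2S^*qS+\zeta q'-\tfrac12q'',\qquad S\rho S^*=S^*\rho S+(\rho\zeta)'.$$

Insert these in $SL_+S^*=(L_-+\zeta')^2+2\beta S\rho S^*$, and use $L_-^2=S^*M_-S$. The result is

$$SL_+S^*=S^*M_+S+\big(\zeta\zeta'-\tfrac12\zeta''+2\beta\rho\zeta\big)'=S^*M_+S+1, \tag{6}$$

since the bracket equals $x$.

The range of $S^*$ is $\varphi^\perp$, so $\mathsf L_+>0$. By polar decomposition of $S$, $\Omega^2$ is unitarily equivalent to (6). Its eigenvalues are therefore $1$ and $1+\theta^2$, where $\theta^2>0$ runs over the eigenvalues of $M_-^{1/2}M_+M_-^{1/2}$. List the even ones increasingly as $\theta_0,\theta_2,\dots$ and the odd ones as $\theta_1,\theta_3,\dots$. Set $\omega_n=(1+\theta_{n-2}^2)^{1/2}$. At $\beta=0$ we have $\theta_k^2=(k+1)(k+3)$, so $\omega_n=n$.

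*Continuation.* Since $\mathsf L_+>0$, the implicit function theorem continues each such solution analytically in $\beta$. It stays positive, being the ground state of $L_-$. We have $\int\varphi^4\le\|\varphi'\|\le C(1+|\beta|+|\mathcal E|)$ and $d\mathcal E/d\beta=\frac12\int\varphi^4$. So the branch is bounded in the energy space, and hence precompact, on bounded $\beta$-intervals. It therefore extends to all of $\mathbb R$.

At $\beta=0$ the only solution is $h_0$, so there is exactly one branch. An even positive minimizer exists by compactness and rearrangement, and it lies on this branch. Any positive minimizer is even, by the equality case of rearrangement for the potential $x^2$.

*Proof of (i).* We show that each $\theta$ is simple within its parity class. Otherwise the system $M_+f=-\theta g$, $M_-g=-\theta f$ has a nonzero decaying solution of that parity with $f(0)=f'(0)=0$. We may take $g>0$ for small $x>0$, and then $f>0$ there too.

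Let $\chi_\pm>0$ be the ground states of $M_\pm$, with eigenvalues $m_\pm>0$. Then

$$(\chi_+f'-\chi_+'f)'=2\chi_+(m_+f+\theta g),\qquad(\chi_-g'-\chi_-'g)'=2\chi_-(m_-g+\theta f).$$

Both Wronskians are nonnegative at $0$. So $f/\chi_+$ and $g/\chi_-$ increase as long as $f,g>0$, and hence on all of $(0,\infty)$. The Wronskians then cannot vanish at infinity, which is a contradiction.

Thus $\omega_n^{-2}$ is a simple eigenvalue, in its parity class, of the analytic compact family $\mathsf L_-^{-1}\mathsf L_+^{-1}$. It is therefore analytic.

*Proof of (ii).* Take an eigenmode $L_+f=\omega_ng$, $L_-g=\omega_nf$, and put $u=f+g$, $\tilde u=f-g$, with $\|u\|=1$. Then

$$(H_0-\mu+2\beta\rho-\omega_n)u=-\beta\rho\tilde u,\qquad(H_0-\mu+2\beta\rho+\omega_n)\tilde u=-\beta\rho u .$$

By Dini's theorem $\omega_n\to\infty$ locally uniformly in $\beta$. The second equation gives $\|\tilde u\|\to0$, and Lemma 1(b) gives $\|\rho u\|\to0$. Hence $\operatorname{dist}(\omega_n+\mu,\mathbb Z+\frac12)\to0$ locally uniformly in $\beta$. Continuity from $\beta=0$ gives (ii).

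*Proof of (iii).* For $\beta<0$ we have $\mu\le\mathcal E(h_0)=\frac12+\beta/\sqrt{8\pi}$, so $\nu_\infty\to\infty$. Also $0<H_0-\mu\le M_\pm\le H_0-\mu+3$. The eigenvalues of $M_-^{1/2}M_+M_-^{1/2}$ are monotone in each factor. Hence $k+\nu_\infty\le\theta_k\le k+\nu_\infty+3$. ∎

Over one trap period, an excitation of the moving soliton acquires the phase $2\pi\nu_n$. An atom left behind in the double well acquires $2\pi(\nu_\infty+\lambda_n)$. These frequencies form the **compact** set

$$\Sigma=\{\nu_n\}_{n\ge2}\cup\{\nu_\infty+\lambda_n\}_{n\ge0}\cup\{\nu_\infty\}.$$

**Lemma 3.** *For all $h$ outside a countable set, and then for all $\beta$ outside a countable set depending on $h$, the following holds.*

**(NR)** *If $\tau_1,\dots,\tau_j\in\Sigma$, $\epsilon_i=\pm1$ and $\sum\epsilon_i\tau_i\in\mathbb Z$, then $\sum\epsilon_i\tau_i=0$ and $\sum\epsilon_i=0$.*

*Proof.* Exclude those $h$ for which a finite integer combination of the $\lambda_n(h)$ is a nonzero integer. There are countably many, since each combination is analytic and vanishes at $h=0$.

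Fix the labels and signs in $F(\beta)=\sum\epsilon_i\tau_i$, and fix $k\in\mathbb Z$. If $k\neq0$, then $F(0)\ne k$ by the choice of $h$. If $\sum\epsilon_i\ne0$, then $F$ is unbounded as $\beta\to-\infty$ by Lemma 2(iii). In either case the analytic function $F-k$ has countably many zeros. There are countably many choices of labels, signs and $k$. ∎

## 3 Soliton tunnelling

**Theorem 2.** *Let $(h,\beta)$ satisfy (NR), as all pairs outside the exceptional sets of Lemma 3 do. For every $N$ there are $C$ and $v_0$ with the following property. Suppose that*

$$|\alpha_0|=v\ge v_0,\qquad\|\psi(0)\|=1,\qquad\|\psi(0)-T_{\alpha_0}\varphi\|\le1/v .$$

*Then there is a Lipschitz path $\alpha(t)=-|\alpha(t)|e^{-i\vartheta(t)}$ such that, for $0\le t\le v^N$,*

$$\min_\theta\|\psi(t)-e^{i\theta}T_{\alpha(t)}\varphi\|\le\frac Cv,\qquad\big||\alpha(t)|-v\big|\le C,\qquad|\dot\vartheta-1|\le\frac C{v^2}, \tag{7}$$

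$$|z(t)-\operatorname{sgn}\cos\vartheta(t)|\le Cv^{-2}+Ce^{-v^2\cos^2\vartheta(t)/4}. \tag{8}$$

In the original units every period is $2\pi s(1+O(v^{-2}))$, with a leading term independent of $h$ and $\beta$. Theorem 1 shows that some exclusion is necessary: for the Gaussian barrier and $\beta=0$, the conclusion fails for every $N>4$.

**The period map.** We use the $L^2$ theory of (1) in the following form [17]. Solutions are global and conserve mass. On bounded time intervals they depend smoothly, in the norm of $X=C_tL^2\cap L^4_tL^\infty$, on the datum in $L^2$ and on a source in $L^1_tL^2$. All derivatives are bounded on bounded sets. This is Tsutsumi's contraction argument, with the Strichartz estimates for $U(t)$ and with $W$ as a bounded perturbation.

Replace (1) by the homogeneous equation

$$iu_t=\Big(H_0+W-\mathcal E(\varphi)+\beta\frac{|u|^2}{\|u\|^2}-\frac\beta2\frac{\|u\|_4^4}{\|u\|^4}\Big)u. \tag{9}$$

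On the unit sphere its solutions differ from those of (1) only by a phase. Let $\Phi$ be its time-$2\pi$ map. Both $\Phi$ and $\Phi^{-1}$ are smooth near the sphere, with bounded derivatives, and $\Phi(cu)=c\Phi(u)$ for $c\in\mathbb C\setminus\{0\}$.

Equation (9) is Hamiltonian, so $D\Phi$ preserves $\sigma(u,w)=\operatorname{Im}\langle u,w\rangle$. Homogeneity gives

$$D\Phi(u)u=\Phi(u). \tag{10}$$

We regard $L^2$ as a real space, and complexify it when discussing spectra.

For $W=0$, every point of $\mathcal M=\{e^{i\theta}T_\alpha\varphi\}$ is fixed by $\Phi$. Let $A_0$ be the differential at $\varphi$ in that case. The linearized equation is $i\dot w=(H_0-\mu+\mathcal V)w$, where $\mathcal Vw=\beta\rho(2w+\bar w)$ plus a finite-rank operator with Schwartz kernel.

This flow is the identity on $\mathbb C\varphi$. On $\varphi^\perp$, with $w=f+ig$, it reads $\dot f=\mathsf L_-g$, $\dot g=-\mathsf L_+f$. In the symplectic coordinate

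$$B=\Omega^{1/2}\mathsf L_-^{-1/2}f+i\,\Omega^{-1/2}\mathsf L_-^{1/2}g$$

it becomes $\dot B=-i\Omega B$. Moreover $\|B\|\asymp\|w\|$. Indeed, $\mathsf L_+\asymp\mathsf L_-$ gives $\Omega^2\asymp\mathsf L_-^2$, and so $\Omega\asymp\mathsf L_-$ by operator monotonicity of the square root.

Thus $A_0$ multiplies the $n$th mode of $B$ by $e^{-2\pi i\nu_n}$ for $n\ge2$. It is the identity on the remaining space $\mathcal T_0=\operatorname{span}_{\mathbb R}\{\varphi,i\varphi,\varphi',ix\varphi\}$.

Now restore the barrier. Write

$$T=e^{i\theta}T_\alpha,\qquad y=T\varphi,\qquad b=\Phi(y)-y,\qquad A=D\Phi(y).$$

Below, $o(1)$ refers to $|\alpha|\to\infty$, uniformly in $\theta$ and $\arg\alpha$.

**Lemma 4.** *The solution of (9) starting at $y$ stays within $C/|\alpha|$ of $e^{i\theta}T_{e^{-it}\alpha}\varphi$ for $0\le t\le2\pi$. Moreover*

$$\|b\|\le C/|\alpha|,\qquad\sigma(y,b)=-2\overline W/|\alpha|+O(|\alpha|^{-2}), \tag{11}$$

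$$A=Z+C_1+C_2+o(1)\quad\text{in norm}. \tag{12}$$

*Here $Z$ is multiplication by $e^{-2\pi i\nu_\infty}$, and the operators $C_1=e^{-2\pi i(H_0+W-\mu)}-Z$ and $C_2=T(A_0-Z)T^{-1}$ are compact.*

*Proof.* Put $T(t)=e^{i\theta}T_{e^{-it}\alpha}$ and $y(t)=T(t)\varphi$. This solves (9) up to the source $Wy(t)$. The $L^1_tL^2$ norm of the source is at most $C\int_0^{2\pi}e^{-|\alpha\cos t|/C}dt\le C/|\alpha|$. So $r=u-y(t)$ has $\|r\|_X\le C/|\alpha|$.

Using $2\operatorname{Re}(\bar yu)=|u|^2+|y|^2-|r|^2$, we find

$$\frac d{dt}\sigma(y(t),u)=-\operatorname{Re}\langle y,Wu\rangle+\frac\beta2\int(|u|^2-|y|^2)|r|^2-\frac\beta4\|r\|^2\big(\|u\|_4^4-\|y\|_4^4\big).$$

Hence $\sigma(y,b)=-\int_0^{2\pi}Q(|\alpha|\cos t)\,dt+O(|\alpha|^{-2})$, where $Q(q)=\int W(x+q)\rho(x)\,dx$. The function $Q$ decays exponentially and has integral $\overline W$. This proves (11).

For (12), replace $u(t)$ by $y(t)$ in the coefficients of the linearized equation, at a cost $O(1/|\alpha|)$. Pass to the interaction picture of $U_\mu(t)=e^{i\mu t}U(t)$. The generator becomes $a_1+Ta_2T^{-1}$, with

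$$a_1=-iU_\mu(-t)WU_\mu(t),\qquad a_2=-iU_\mu(-t)\mathcal VU_\mu(t).$$

Let $G_1,G_2$ be the propagators of $a_1,a_2$ separately. As in (3), Lemma 1(a) shows that $G_2-I$ is compact. The operator $G_1+TG_2T^{-1}-I$ solves the joint equation up to a residual of norm at most

$$\|WT(t)U_\mu(t)(G_2(t)-I)\|+\|\mathcal VT(t)^{-1}U_\mu(t)(G_1(t)-I)\|.$$

Take a sequence $|\alpha|\to\infty$ along which $\arg\alpha$ converges. For almost every $t$, both $WT(t)$ and $\mathcal VT(t)^{-1}$ tend strongly to zero. By compactness the residual then tends to zero in norm, and by dominated convergence so does its time integral. Multiplying by $U_\mu(2\pi)=Z$ gives (12). ∎

By (NR), the compact sets $\{1\}$, $e^{-2\pi i\Sigma}$ and $e^{2\pi i\Sigma}$ are disjoint.

**Lemma 5.** *For large $|\alpha|$, the resolvent of $A$ is uniformly bounded outside any fixed neighbourhood of these three sets. Let $\Pi_0,\Pi_+,\Pi_-$ be the corresponding Riesz projections. Put $R=i(\Pi_+-\Pi_-)$, which is a real operator, and $w^\perp=(I-\Pi_0)w$. Then*

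$$\sigma(w^\perp,Rw^\perp)\asymp\|w^\perp\|^2,\qquad\|w^\perp\|\ge\operatorname{dist}(w,T\mathcal T_0)-o(\|w\|). \tag{13}$$

*The powers $A^k$ are uniformly bounded on $\operatorname{Ran}(I-\Pi_0)$ for all $k\in\mathbb Z$, and on the whole space for $|k|\le|\alpha|^{1/2}$.*

*Proof.* For $\xi$ away from the three sets, let $r_0=(\xi-Z)^{-1}$ and $r_j=(\xi-Z-C_j)^{-1}$. Then

$$(\xi-Z-C_1-C_2)(r_1+r_2-r_0)=I-C_1r_0C_2r_2-C_2r_0C_1r_1 .$$

Since $T^{\pm1}\rightharpoonup0$ and $C_1$, $A_0-Z$ are compact, the last two terms are $o(1)$. The product in the other order is treated in the same way. So $(\xi-A)^{-1}=r_1+r_2-r_0+o(1)$.

Both $Z$ and $Z+C_1$ are complex linear, with eigenvalues in $e^{-2\pi i\Sigma}$. They therefore have the same three Riesz projections. It follows that the projections of $A$ are those of $TA_0T^{-1}$ up to $o(1)$. For $A_0$, the form $\sigma(w,Rw)$ is the squared norm of the modes $n\ge2$ of $B$, and $\operatorname{Ran}\Pi_0=\mathcal T_0$. This gives (13).

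The form $\sigma(w,Rw)$ is $A$-invariant, so $A$ is power bounded on $\operatorname{Ran}(I-\Pi_0)$.

Finally, $(A-I)y=b$ and $(A-I)iy=ib$. Along a curve $TT_{\epsilon\alpha'}\varphi$ with $|\alpha'|=1$ and $|\epsilon|\le1$, the defect $\Phi-\mathrm{id}$ is $O(1/|\alpha|)$ and has bounded second derivative. Its first derivative is thus $O(|\alpha|^{-1/2})$. Hence $A-I=O(|\alpha|^{-1/2})$ on $T\mathcal T_0$. The projection $\Pi_0$ maps this space onto $\operatorname{Ran}\Pi_0$ with bounded inverse, so the same bound holds there. ∎

The next lemma is the central step. The quantity $J$ counts quasiparticles, and $K$ measures the phase shift caused by the barrier.

**Lemma 6.** *For every $r\ge2$ there are real functions $J,K$ on the unit sphere and constants $c,C,\delta_*>0$ with the following property. Let $y=e^{i\theta}T_\alpha\varphi$ be a point of $\mathcal M$ nearest to $u$. Put $d=\|u-y\|$, and suppose $\delta:=d+1/|\alpha|\le\delta_*$. Then*

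$$|J(\Phi u)-J(u)|+|K(\Phi u)-K(u)|\le C\delta^{r+1}, \tag{14}$$

$$cd^2-C|\alpha|^{-2}\le J(u)\le C\delta^2,\qquad\Big|K(u)-\frac{\overline W}{\pi|\alpha|}\Big|\le C\delta^2. \tag{15}$$

*Proof. Step 1: definition.* Let

$$F_1=\{(0,0)\}\cup\{\pm(\tau,1):\tau\in\Sigma\}\subset\mathbb R\times\mathbb Z,$$

and let $F_j$ be its $j$-fold sum. Let $F_j^\eta$ be $F_j$ thickened by $\eta$ in the first coordinate.

By (NR), the only point of the compact set $F_{2r}$ with integer first coordinate is $(0,0)$. So for small $\eta>0$ the map $(\nu,m)\mapsto\nu\bmod1$ is injective on $F_r^{3r\eta}$. We identify this set with its image in $\mathbb R/\mathbb Z$. Choose smooth, real, odd functions $\ell_K,\ell_J$ on the circle with

$$\ell_K(\nu)=\nu,\qquad\ell_J(\nu)=m\qquad\text{for }(\nu,m)\in F_r^{2r\eta}.$$

Both are *additive*: $\ell(\sum\nu^{(i)})=\sum\ell(\nu^{(i)})$ whenever $\nu^{(i)}\in F_{j_i}^{2j_i\eta}$ and $\sum j_i\le r$.

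A smooth symbol $g(\nu)=\sum g_ne^{-2\pi in\nu}$, possibly operator valued, acts on polynomially bounded sequences by $(g[x])_k=\sum_ng_nx_{k+n}$. Let $\mathcal D$ be the filter with symbol $i\ell$. Its coefficients $d_n$ are real and satisfy

$$\sum d_n=0,\qquad\sum nd_n=-\ell'(0)/2\pi .$$

With $u_k=\Phi^k(u)$ and $Y_k=(\mathcal Du)_k$, put

$$I_\ell(u)=\sigma(u_0,Y_0),\qquad J=I_{\ell_J},\qquad K=I_{\ell_K}.$$

These functions do not depend on $y$, and $I_\ell(u_k)=\sigma(u_k,Y_k)$.

*Step 2: rules for filters.* Write $x=O_*(\delta^j)$ if $\|x_k\|\le C\delta^j(1+|k|)^C$ for all $k\in\mathbb Z$. Filters with uniformly smooth symbols preserve this relation. The *spectrum* of a sequence is the support of its distributional Fourier transform. We use two rules.

- **Inversion.** Suppose $x_{k+1}-Ax_k=f_k$ and $e^{-2\pi i\nu}-A$ is invertible on $\operatorname{supp}g$. Then $g[x]$ is the filter with symbol $g(\nu)(e^{-2\pi i\nu}-A)^{-1}$ applied to $f$.
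- **Products.** For a bounded multilinear map $P$, the spectrum of $P(x^1,\dots,x^m)$ lies in the sum of the spectra of the $x^i$. If $\ell$ is additive near those spectra, then $\mathcal DP(x^1,\dots,x^m)=\sum_iP(\dots,\mathcal Dx^i,\dots)$.

The product rule is immediate for absolutely convergent Fourier integrals. In general, multiply each sequence by $\chi(\epsilon k)$, where $\chi$ is a Schwartz function with $\chi(0)=1$ and compactly supported Fourier transform, and let $\epsilon\to0$.

*Step 3: frequency localization.* Put $w_k=u_k-y$. Taylor's formula gives

$$w_{k+1}=b+Aw_k+\sum_{m=2}^rP_m(w_k,\dots,w_k)+O(\|w_k\|^{r+1}), \tag{16}$$

with uniformly bounded symmetric multilinear maps $P_m$. Likewise

$$w_{k-1}=A^{-1}(w_k-b)+O(\|w_k-b\|^2).$$

By Lemma 5 and induction, $\|w_k\|\le C\delta(1+|k|)$ for $|k|\le\delta^{-1/4}$. For larger $|k|$ we have $\|w_k\|\le2\le2\delta k^4$. Hence $w=O_*(\delta)$.

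Take cutoffs $\chi_j$ equal to $1$ on $F_j^{(2j-3/2)\eta}$ and supported in $F_j^{(2j-1)\eta}$. Set $\chi_0=0$ and $w^j=(\chi_j-\chi_{j-1})[w]$. We claim that

$$w=w^1+\dots+w^j+O_*(\delta^{j+1}),\qquad w^j=O_*(\delta^j),\qquad1\le j\le r. \tag{17}$$

Assume this for smaller $j$. Up to $O_*(\delta^{j+1})$, the nonlinear part of (16) is a sum of terms $P_m(w^{j_1},\dots,w^{j_m})$ with $m\ge2$ and $\sum j_i\le j$. Their spectra lie in $F_j^{(2j-2)\eta}$, and the constant $b$ has spectrum $\{0\}$. All these terms are annihilated by $1-\chi_j$.

The resolvent is uniformly bounded on the support of $1-\chi_j$. Inversion therefore gives $(1-\chi_j)[w]=O_*(\delta^{j+1})$, which proves (17).

*Step 4: conservation.* Insert (17) in (16) and apply $\mathcal D$. Since $\mathcal D$ annihilates constants, $Y=\mathcal Dw$. The product rule gives

$$Y_{k+1}=AY_k+\sum_{m=2}^rmP_m(Y_k,w_k,\dots,w_k)+O_*(\delta^{r+1})=D\Phi(u_k)Y_k+O_*(\delta^{r+1}).$$

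By (10), $u_{k+1}=D\Phi(u_k)u_k$. Since $D\Phi$ is symplectic,

$$I_\ell(u_{k+1})=I_\ell(u_k)+O_*(\delta^{r+1}). \tag{18}$$

This contains (14).

*Step 5: the value of $K$.* Since $Ay=y+b$, we have $\sigma(y,Aw)=\sigma(y,w)+O(\|w\|/|\alpha|)$. Then (16) gives

$$\sigma(y,w_k)=\sigma(y,w_0)+k\,\sigma(y,b)+O_*(\delta^2).$$

Therefore $K(u)=\sigma(y,Y_0)+O(\delta^2)=-\sigma(y,b)/2\pi+O(\delta^2)$. Now use (11).

*Step 6: the value of $J$.* On $\operatorname{Ran}(I-\Pi_0)$ put $\bar w=(I-A)^{-1}b^\perp$, so that $\|\bar w\|\le C/|\alpha|$. Put $w^*=w_0^\perp-\bar w$. By (16) and power boundedness,

$$w_k^\perp=\bar w+A^kw^*+O_*(\delta^2).$$

The symbol $\ell_J$ vanishes near $0$, so inversion on $\operatorname{Ran}\Pi_0$ gives $\mathcal D\Pi_0w=O_*(\delta^2)$. It equals $\pm1$ near $\pm\Sigma$, so inversion on $\operatorname{Ran}\Pi_\pm$ shows that $\mathcal D$ maps $A^kw^*$ to $RA^kw^*$. Thus $Y_k=RA^kw^*+O_*(\delta^2)$.

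The ranges of $\Pi_0$ and $I-\Pi_0$ are $\sigma$-orthogonal, because $A$ is symplectic. Hence

$$J(u_k)=\sigma(y,Y_k)+\sigma(\bar w,RA^kw^*)+\sigma(w^*,Rw^*)+O_*(\delta^3).$$

Apply a filter $g$ with $g(0)=1$, supported in $|\nu|<\eta/2$. It annihilates the first two terms on the right. By (18) it maps the left side, at $k=0$, to $J(u)+O(\delta^3)$. Therefore

$$J(u)=\sigma(w^*,Rw^*)+O(\delta^3).$$

Since $y$ is a nearest point, $w_0$ is orthogonal to the tangent space of $\mathcal M$. Also $\operatorname{Re}\langle y,w_0\rangle=-d^2/2$. So $\operatorname{dist}(w_0,T\mathcal T_0)\ge d/2$, and (13) gives the bounds on $J$ in (15). ∎

**Proof of Theorem 2.** Choose $r$ with $\frac34(r+1)\ge N+3$. Let $u_k=\Phi^k(\psi(0))$. Let $y_k$ be a nearest point of $\mathcal M$, with parameters $\hat\alpha_k,d_k,\delta_k$ as in Lemma 6. Nearest points exist near $\mathcal M$ because $T_\alpha\varphi\rightharpoonup0$.

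We have $\|e^{i\theta}T_\alpha\varphi-\varphi\|\ge c\min(1,|\alpha|)$. Hence $|\hat\alpha_0-\alpha_0|+\delta_0\le C/v$, and (15) gives

$$|J(u_0)|\le Cv^{-2},\qquad K(u_0)=\frac{\overline W}{\pi v}+O(v^{-2}).$$

Suppose that $\delta_j\le v^{-3/4}$ for all $j\le k$, where $k\le v^N$. By Lemma 4 and the Lipschitz bound on $\Phi$, $\|u_{k+1}-y_k\|\le C\delta_k$. Thus

$$d_{k+1}+|\hat\alpha_{k+1}-\hat\alpha_k|\le C\delta_k, \tag{19}$$

and Lemma 6 applies to $u_{k+1}$. By (14), $J$ and $K$ have changed by at most $Cv^{-3}$ since the initial time. We now use (15) three times:

1. The estimate for $K$, with error $O(v^{-3/2})$, gives $|\hat\alpha_{k+1}|\ge v/2$.
2. The estimate for $J$ then gives $d_{k+1}\le C/v$.
3. The estimate for $K$, now with error $O(v^{-2})$, gives $\big||\hat\alpha_{k+1}|-v\big|\le C$.

The constants do not depend on $k$. So $\delta_{k+1}\le C/v\le v^{-3/4}$ for large $v$, and the induction closes.

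Let $\hat\alpha(t)$ interpolate the values $\hat\alpha(2\pi k)=\hat\alpha_k$ linearly, and put $\alpha(t)=e^{-it}\hat\alpha(t)$. By (19), $|d\hat\alpha/dt|\le C/v$. Together with Lemma 4 and Lipschitz dependence within each period, this proves (7).

Finally, $\int_q^\infty\rho\le Ce^{-q^2/2}$ for $q\ge0$, and the centre of the soliton is at $-|\alpha|\cos\vartheta$. The mass in the opposite well is therefore at most $Cv^{-2}+Ce^{-v^2\cos^2\vartheta/4}$. This is (8). ∎

## 4 Conclusion

The square-wave imbalance and its period $2\pi s$ are kinematic: by (2), they occur at large amplitude for every profile and every interaction. The interaction controls the lifetime. The ideal gas dephases at $t\sim v^4$ according to (4). For almost every barrier height and coupling, the soliton keeps its shape, amplitude and square wave for longer than any power of $v$. This holds for all initial states within $1/v$ of it in $L^2$, and for rectangular or asymmetric barriers as well as Gaussian ones.

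The results are asymptotic in $v$, a regime in which the soliton passes above the barrier. The threshold $v_0$ is not explicit, so we make no claim about the moderate amplitude $v\approx3.2$ simulated in [3]. The profile with a node used there is covered by (2) but not by Theorem 2. Extending Theorem 2 to dark solitons, and deciding what happens at the exceptional nonzero couplings, remain open.
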